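\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ATV}{\mathrm{ATV}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\bccpl}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\one}{\mathbf{1}}
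\numberwithin{equation}{section}

\title{A short proof of the sharp bounds between\\ causal and non-causal distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adapted total variation ($\ATV$) distance compares two stochastic processes through couplings that respect the flow of information. Acciaio, Hou and Pammer found the best constant with which its weighted version is controlled by the weighted total variation ($\TV$) distance. From this they obtained a sharp bound of the adapted Wasserstein ($\AW$) distance by the Wasserstein ($\W$) distance for smooth densities. We show that their weighted estimate, with the same constant, follows in a few lines from the inequality $(au)\wedge(bv)\le(a\vee b)(u\wedge v)$. The proof needs no dynamic programming, no convex envelope and no approximation of measures. We also shorten the proof of sharpness and the passage to the $\AW$-distance, and we correct an almost-everywhere condition and a kernel constant in the original statements.
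\end{abstract}

\section{Introduction}
In a multi-period decision problem, each decision may use only what has been observed so far. Two models that are close in Wasserstein ($\W$) distance can reveal information at different times, and can therefore have very different optimal values. The adapted Wasserstein ($\AW$) distance detects this difference by admitting only bicausal couplings; see \cite{PP14,BBBE20}. The same constraint makes it hard to evaluate, so one would like to control it by distances that ignore time.

Acciaio, Hou and Pammer \cite{AHP25} do this through the total variation distance $\TV$ and its adapted version $\ATV$. Their central result, \cite[Theorem~2.5]{AHP25}, concerns a weight $w$ that increases along paths and whose conditional mean under $\nu$ grows at most by the factor $1+c_t$ at time $t$. It states that
\begin{equation}\label{eq:intro}
\ATV_w(\mu,\nu)\le\Big(1+2\sum_{t=1}^{T-1}\prod_{s=t+1}^T(1+c_s)\Big)\TV_w(\mu,\nu),
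\end{equation}
and that the constant is optimal. For $w\equiv1$ the constant is $2T-1$. Kernel smoothing then gives $\AW_1\lesssim\W_1^{k/(k+1)}$ for compactly supported densities with $k$ integrable derivatives. The purpose of this note is to give a short proof of \eqref{eq:intro}.

\paragraph*{Main Contributions}
An unconstrained coupling can keep the mass $\mu\wedge\nu$ on the diagonal. Its density is the minimum of two products of conditional densities. A bicausal coupling can keep the product of the minima. We compare the two by applying
\begin{equation}\label{eq:key}
(au)\wedge(bv)\le(a\vee b)(u\wedge v)=\big(a\wedge b+|a-b|\big)(u\wedge v),\qquad a,b,u,v\ge0,
\end{equation}
once per time step. This bounds the difference, path by path, by a sum of $T-1$ terms. Integrating these terms against $w$ gives the $T-1$ summands in \eqref{eq:intro}; see Section~\ref{sec:proof}.

The proof in \cite{AHP25} computes $\ATV_w$ by dynamic programming and solves a one-step minimization problem by finding a convex envelope in two variables. It then runs a backward induction with two sequences of constants. This covers the case $\mu\ll\nu$, and the general case takes a stopping time and a perturbation of $\nu$. None of these steps is needed here. Our argument also dispenses with integrability of $w$, and gives the finer bound \eqref{eq:fine} in terms of the marginals up to each time. For completeness we derive the estimate of $\AW$ by $\W$, \cite[Theorem~2.10]{AHP25}, as well.

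Two statements of \cite{AHP25} need a small correction. The monotonicity of the weights is assumed there only $\nu$-almost everywhere, and under this literal reading \eqref{eq:intro} is false (Remark~\ref{rem:ae}). Also, the Lipschitz constant of the smoothing kernel has to be taken in $L^1$ (Remark~\ref{rem:lip}).

\paragraph*{Related Literature}
Eckstein and Pammer \cite{EP24} introduced $\ATV$ and proved $\ATV\le(2^T-1)\TV$. Blanchet, Larsson, Park and Wiesel \cite{BLPW24} used this to bound $\AW$ by $\W$ for measures with regular kernels. Hou \cite{Hou24} obtained a weighted version by Kantorovich duality, assuming conditional moment bounds for both measures. The stepwise maximal coupling that we use is known to be optimal for $\ATV$, by \cite[Lemma~3.2]{AHP25} and by independent work of Beiglb\"ock and Zona \cite{BZ25}.

A minimum of products has also been compared with a product of minima in work on algorithms for total variation. Feng, Guo, Jerrum and Wang \cite{FGJW23} treat product measures. Bhattacharyya et al.\ \cite{BGM24} treat Bayesian networks, and on finite state spaces their bound reads $\ATV\le2T\,\TV$ in our notation. For $w\equiv1$, the constant $2T-1$ can also be reached by splitting $\ATV$ according to the time of first disagreement, as in \cite{BZ25}, and using the triangle inequality. The difficulty of \eqref{eq:intro} lies in the weights: after a disagreement both paths keep accumulating weight, and the growth under $\mu$ is not controlled. We avoid this by following only mass that is common to $\mu$ and $\nu$.

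Our extremal example uses the tree and the weights of \cite[Example~3.6]{AHP25}, but prescribes the masses of the paths instead of solving for transition probabilities. The smoothing argument of Section~\ref{sec:AW} is that of Chae and Walker \cite{CW20} and \cite{AHP25}, with a coupling in place of duality. Example~\ref{ex:order} is a smooth variant of \cite[Example~4.3]{AHP25}.

\paragraph*{Organization of the paper}
Section~\ref{sec:main} contains the definitions and statements. The bound of $\ATV$ by $\TV$ and its sharpness are proved in Section~\ref{sec:ATV}. Section~\ref{sec:AW} treats the consequence for smooth densities.

\paragraph*{Notations}
Throughout, $\mu$ and $\nu$ are Borel probability measures on the space $\R^{dT}$ of paths $x=(x_1,\dots,x_T)$ with $x_t\in\R^d$. We put $x_{1:t}=(x_1,\dots,x_t)$. The law of $x_{1:t}$ under $\mu$ is $\mu_{1:t}$, and $\mu_{x_{1:t-1}}$ is a fixed Borel version of the conditional law of $x_t$ given $x_{1:t-1}$. For $t=1$ the latter is the law of $x_1$. An exponent $p\ge1$ is fixed, and all lengths are measured in the $\ell^p$-norm $|\cdot|$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, of numbers or of measures, so that $|\mu-\nu|=\mu+\nu-2(\mu\wedge\nu)$. Empty products equal one.

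\section{Main Results}\label{sec:main}
We define the distances, state the bounds by total variation, and then state the bound by the Wasserstein distance.

\subsection{Adapted and classical distances}
Let $\cpl(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$, and let $(X,Y)$ be the pair of coordinate processes. A coupling is \emph{bicausal} if, for $t=1,\dots,T$, the conditional law of $(X_t,Y_t)$ given $(X_{1:t-1},Y_{1:t-1})$ is almost surely a coupling of $\mu_{X_{1:t-1}}$ and $\nu_{Y_{1:t-1}}$. This is equivalent to the definition by conditional independence \cite[Proposition~5.1]{BBLZ17}. The set of bicausal couplings is $\bccpl(\mu,\nu)$.

\begin{definition}
For $q\ge1$ and a Borel function $w\colon\R^{dT}\to[0,\infty)$, set
\begin{align*}
\W_q^q(\mu,\nu)&=\inf_{\pi\in\cpl(\mu,\nu)}\E_\pi|X-Y|^q,
&\TV_w(\mu,\nu)&=\inf_{\pi\in\cpl(\mu,\nu)}J_w(\pi),\\
\AW_p^p(\mu,\nu)&=\inf_{\pi\in\bccpl(\mu,\nu)}\E_\pi|X-Y|^p,
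&\ATV_w(\mu,\nu)&=\inf_{\pi\in\bccpl(\mu,\nu)}J_w(\pi),
\end{align*}
where $J_w(\pi)=\E_\pi\big[(w(X)+w(Y))\one_{\{X\ne Y\}}\big]$. We write $\TV$ and $\ATV$ when $w\equiv1$, and $\TV_p^p$ and $\ATV_p^p$ when $w(x)=1+|x|^p$.
\end{definition}

\subsection{Bounding the $\ATV$- and $\AW$-distances by the $\TV$-distance}
Let $w_t\colon\R^{dt}\to[0,\infty)$, $t=1,\dots,T$, be Borel functions with $w_T=w$, and let $c_2,\dots,c_T\in[0,\infty)$. Put
\[
\Gamma_t=\prod_{s=t+1}^T(1+c_s),\qquad\Lambda=1+2\sum_{t=1}^{T-1}\Gamma_t .
\]

\begin{assumption}\label{ass}
For $t=2,\dots,T$,
\begin{align}
\int w_t(x_{1:t-1},z)\,\nu_{x_{1:t-1}}(dz)&\le(1+c_t)\,w_{t-1}(x_{1:t-1})&&\text{for $\nu$-a.e.\ }x,\label{eq:growth}\\
w_{t-1}(x_{1:t-1})&\le w_t(x_{1:t})&&\text{for $(\mu+\nu)$-a.e.\ }x.\label{eq:mono}
\end{align}
\end{assumption}

\begin{theorem}[cf.\ {\cite[Theorem~2.5]{AHP25}}]\label{thm:main}
If \eqref{eq:growth} holds, then
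\begin{equation}\label{eq:fine}
\ATV_w(\mu,\nu)\le\TV_w(\mu,\nu)+2\sum_{t=1}^{T-1}\Gamma_t\,\TV_{w_t}(\mu_{1:t},\nu_{1:t}).
\end{equation}
If \eqref{eq:mono} holds as well, then
\begin{equation}\label{eq:main}
\ATV_w(\mu,\nu)\le\Lambda\,\TV_w(\mu,\nu).
\end{equation}
The constant is sharp: for all $c_2,\dots,c_T\ge0$ there are weights $(w_t)$ and pairs $(\mu_\epsilon,\nu_\epsilon)$ satisfying Assumption~\ref{ass} with $\ATV_w(\mu_\epsilon,\nu_\epsilon)/\TV_w(\mu_\epsilon,\nu_\epsilon)\to\Lambda$ as $\epsilon\to0$.
\end{theorem}

\begin{remark}\label{rem:ae}
In \cite[Assumption~2.4]{AHP25}, condition \eqref{eq:mono} is written for $\nu$-a.e.\ $x$, although the last step of the proof there uses it under $\mu$ too. Example~\ref{ex:ae} shows that \eqref{eq:main} can fail without it. The distinction disappears when $\mu\ll\nu$, and it does not affect the weights used in the applications, which increase along every path.
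\end{remark}

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item We always have $\ATV(\mu,\nu)\le(2T-1)\TV(\mu,\nu)$. If $\mu$ and $\nu$ are concentrated on a bounded set $\calK$, then
\[
\AW_p^p(\mu,\nu)\le\tfrac12\diam(\calK)^p\,\ATV(\mu,\nu)\le\tfrac12(2T-1)\diam(\calK)^p\,\TV(\mu,\nu).
\]
\item If the constants
\begin{equation}\label{eq:ct}
c_t=\nu\text{-}\operatorname{ess\,sup}\frac{\int|z|^p\,\nu_{x_{1:t-1}}(dz)}{1+|x_{1:t-1}|^p},\qquad t=2,\dots,T,
\end{equation}
are finite, then $\AW_p^p(\mu,\nu)\le2^{p-1}\ATV_p^p(\mu,\nu)\le2^{p-1}\Lambda\,\TV_p^p(\mu,\nu)$.
\end{enumerate}
\end{corollary}

\subsection{Bounding the $\AW$-distance by the $\W$-distance for Sobolev densities}
For $k\in\N$, the Sobolev space $W^{k,1}(\R^{dT})$ carries the norm $\|u\|_{k,1}=\sum_{|\alpha|\le k}\|D^\alpha u\|_1$, where $|\alpha|$ is the order of the multi-index $\alpha$. A \emph{kernel of order $k$} is a function $K\in L^1(\R^{dT})$ with $\int K=1$ and $\int z^\alpha K(z)\,dz=0$ for $1\le|\alpha|<k$. We take $K$ such that
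\[
C_{k,K}=\max_{|\alpha|\le k}\frac1{\alpha!}\int|z^\alpha K(z)|\,dz
\qquad\text{and}\qquad
L_K=\sup_{a\ne0}\frac{\|K(\cdot-a)-K\|_1}{|a|}
\]
are finite, as is the case when $K$ is smooth and compactly supported.

\begin{theorem}[cf.\ {\cite[Theorem~2.10]{AHP25}}]\label{thm:AW}
Let $\mu,\nu$ have Lebesgue densities $f,g$, and let $K$ be a kernel of order $k$.
\begin{enumerate}[(i)]
\item If $f,g\in W^{k,1}(\R^{dT})$ vanish outside a bounded set $\calK$, then
\[
\AW_p^p(\mu,\nu)\le(2T-1)\diam(\calK)^p\big(C_{k,K}(\|f\|_{k,1}+\|g\|_{k,1})\big)^{\frac1{k+1}}\big(L_K\W_1(\mu,\nu)\big)^{\frac k{k+1}}.
\]
\item Let $w(x)=1+|x|^p$ and $wf,wg\in W^{k,1}(\R^{dT})$. Let $q\ge1$ have conjugate exponent $q'$, and put $S=\|wf\|_{k,1}+\|wg\|_{k,1}$,
\[
C_1=p\|K\|_1\Big(\big\||x|^{p-1}\big\|_{L^{q'}(\mu)}+\big\||x|^{p-1}\big\|_{L^{q'}(\nu)}\Big),\qquad
C_2=L_K\|w\|_{L^{q'}(\mu)}.
\]
If $C_1$, $C_2$ and the constants \eqref{eq:ct} are finite, then
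\[
\AW_p^p(\mu,\nu)\le2^{p-1}\Lambda\Big(C_1\W_q(\mu,\nu)+2(C_{k,K}S)^{\frac1{k+1}}\big(C_2\W_q(\mu,\nu)\big)^{\frac k{k+1}}\Big).
\]
\end{enumerate}
For $p=q=1$ and $T\ge2$, the exponent $\frac k{k+1}$ cannot be increased.
\end{theorem}

\section{From the $\TV$-distance to the $\ATV$-distance}\label{sec:ATV}
Here we prove Theorem~\ref{thm:main} and Corollary~\ref{cor}. Let $\sP=(\mu+\nu)/2$, with expectation $\E$, and let $(\calF_t)$ be the filtration generated by the coordinates. The densities
\[
Z^1_t=\frac{d\mu_{1:t}}{d\sP_{1:t}},\qquad Z^2_t=\frac{d\nu_{1:t}}{d\sP_{1:t}},\qquad Z^1_0=Z^2_0=1,
\]
are non-negative $\sP$-martingales. Set $D^i_t=Z^i_t/Z^i_{t-1}$ where $Z^i_{t-1}>0$, and $D^i_t=0$ elsewhere. A non-negative martingale stays at zero once it gets there, so $Z^i_t=Z^i_{t-1}D^i_t$ almost surely. By Bayes' formula, for $\sP$-a.e.\ history $x_{1:t-1}$ we have, as measures in $x_t$,
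\begin{equation}\label{eq:bayes}
D^1_t\,\sP_{x_{1:t-1}}=\one_{\{Z^1_{t-1}>0\}}\,\mu_{x_{1:t-1}},\qquad
D^2_t\,\sP_{x_{1:t-1}}=\one_{\{Z^2_{t-1}>0\}}\,\nu_{x_{1:t-1}}.
\end{equation}
We write $m_t=D^1_t\wedge D^2_t$, and regard $w_t$ as an $\calF_t$-measurable random variable.

\subsection{Representation by the mass on the diagonal}
The \emph{diagonal part} of $\pi\in\cpl(\mu,\nu)$ is the measure $\beta_\pi(A)=\pi(X=Y\in A)$. It satisfies $\beta_\pi\le\mu\wedge\nu$. The following facts about maximal couplings are standard.

\begin{lemma}\label{lem:diag}
We have $\TV_w(\mu,\nu)=\int w\,d|\mu-\nu|$, and every $\pi\in\cpl(\mu,\nu)$ satisfies
\begin{equation}\label{eq:cost}
J_w(\pi)=\int w\,d|\mu-\nu|+2\int w\,d(\mu\wedge\nu-\beta_\pi).
\end{equation}
There is $\pi\in\bccpl(\mu,\nu)$ with $\beta_\pi\ge m_1\cdots m_T\,\sP$.
\end{lemma}

\begin{proof}
The restriction of $\pi$ to $\{X\ne Y\}$ has marginals $\mu-\beta_\pi$ and $\nu-\beta_\pi$. Their sum is $|\mu-\nu|+2(\mu\wedge\nu-\beta_\pi)$, which gives \eqref{eq:cost}. Any two probabilities $\rho,\rho'$ have the maximal coupling
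\[
(\mathrm{id},\mathrm{id})_\#(\rho\wedge\rho')+\theta^{-1}(\rho-\rho')^+\otimes(\rho'-\rho)^+,
\]
where $\theta$ is the mass of $(\rho-\rho')^+$ and the second term is omitted if $\theta=0$. It depends measurably on $(\rho,\rho')$ and has diagonal part $\rho\wedge\rho'$. Applied to $\mu$ and $\nu$, it makes the last term of \eqref{eq:cost} vanish, which gives the formula for $\TV_w$.

Now take the maximal coupling of $\mu_{x_{1:t-1}}$ and $\nu_{y_{1:t-1}}$ as the transition kernel at each time $t$. This defines a bicausal coupling $\pi$. Two paths are equal exactly when they agree at every step, so
\[
\beta_\pi(dx)=\prod_{t=1}^T(\mu_{x_{1:t-1}}\wedge\nu_{x_{1:t-1}})(dx_t)\ge\prod_{t=1}^Tm_t(x_{1:t})\,\sP_{x_{1:t-1}}(dx_t),
\]
where we used \eqref{eq:bayes} successively for $t=1,\dots,T$.
\end{proof}

\subsection{Proof of the estimates in Theorem~\ref{thm:main} and of Corollary~\ref{cor}}\label{sec:proof}

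\begin{proof}[Proof of \eqref{eq:fine} and \eqref{eq:main}]
Since $Z^i_t=Z^i_{t-1}D^i_t$, inequality \eqref{eq:key} gives
\[
Z^1_t\wedge Z^2_t\le\big(Z^1_{t-1}\wedge Z^2_{t-1}+|Z^1_{t-1}-Z^2_{t-1}|\big)\,m_t .
\]
Iterating from $Z^1_1\wedge Z^2_1=m_1$, we get, almost surely,
\begin{equation}\label{eq:path}
Z^1_T\wedge Z^2_T-m_1\cdots m_T\le\sum_{t=1}^{T-1}|Z^1_t-Z^2_t|\,m_{t+1}\cdots m_T .
\end{equation}
By $m_s\le D^2_s$, \eqref{eq:bayes} and \eqref{eq:growth}, we have $\E[w_sm_s\mid\calF_{s-1}]\le(1+c_s)w_{s-1}$. This holds $\sP$-a.s., because the left side vanishes on $\{Z^2_{s-1}=0\}$, while $\sP_{1:s-1}$ and $\nu_{1:s-1}$ are equivalent on the complement. Using it for $s=T,\dots,t+1$ gives
\begin{equation}\label{eq:tower}
\E[w\,m_{t+1}\cdots m_T\mid\calF_t]\le\Gamma_t\,w_t .
\end{equation}
Lemma~\ref{lem:diag}, followed by \eqref{eq:path} and \eqref{eq:tower}, now yields
\begin{align*}
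\ATV_w(\mu,\nu)&\le\TV_w(\mu,\nu)+2\,\E\big[w\,(Z^1_T\wedge Z^2_T-m_1\cdots m_T)\big]\\
&\le\TV_w(\mu,\nu)+2\sum_{t=1}^{T-1}\Gamma_t\,\E\big[w_t|Z^1_t-Z^2_t|\big],
\end{align*}
which is \eqref{eq:fine}. Finally, $Z^1-Z^2$ is a martingale, so Jensen's inequality and \eqref{eq:mono} give
\[
\E\big[w_t|Z^1_t-Z^2_t|\big]\le\E\big[w_t|Z^1_T-Z^2_T|\big]\le\E\big[w|Z^1_T-Z^2_T|\big]=\TV_w(\mu,\nu).
\]
This proves \eqref{eq:main}.
\end{proof}

The proof applies without change when $\R^d$ is replaced by a Polish space.

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), use \eqref{eq:main} with $w_t\equiv1$ and $c_t=0$, and note that $|x-y|^p\le\diam(\calK)^p\one_{\{x\ne y\}}$ on $\calK\times\calK$. For (ii), use \eqref{eq:main} with $w_t=1+|x_{1:t}|^p=w_{t-1}+|x_t|^p$, and note that $|x-y|^p\le2^{p-1}(w(x)+w(y))\one_{\{x\ne y\}}$.
\end{proof}

\subsection{Sharpness in Theorem~\ref{thm:main}}
Both examples below rest on one observation. Fix a path $z$ and a time $t<T$, and let $A_s=\{x:x_{1:s}=z_{1:s}\}$. If $\mu(A_{t+1})=\nu(A_{t+1})=a>0$, then every bicausal $\pi$ satisfies
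\begin{equation}\label{eq:loss}
\beta_\pi(\{z\})\le a\,\frac{\mu(A_t)\wedge\nu(A_t)}{\mu(A_t)\vee\nu(A_t)}.
\end{equation}
Indeed, the event $\{X\in A_t,\,Y\in A_t\}$ has probability at most $\mu(A_t)\wedge\nu(A_t)$. Given this event, $X\in A_{t+1}$ has probability $a/\mu(A_t)$ and $Y\in A_{t+1}$ has probability $a/\nu(A_t)$, by bicausality. All three events must occur if $X=Y=z$.

\begin{example}[The constant $\Lambda$ is optimal]\label{ex:sharp}
Let $w_t(x_{1:t})=\prod_{s=2}^t(1+c_s\one_{\{x_s=0\}})$. Then $w_{t-1}\le w_t\le(1+c_t)w_{t-1}$ everywhere, so Assumption~\ref{ass} holds for all $\mu$ and $\nu$. Fix $e\in\R^d\setminus\{0\}$, and let $z^t=(e,\dots,e,0,\dots,0)$ be the path with $t$ entries $e$. Note that $w(\pm z^t)=\Gamma_t$ for $t=1,\dots,T$. For $0<\epsilon\le1/3$, put
\[
\gamma=r\delta_0+\sum_{t=1}^{T-1}\epsilon^t(\delta_{z^t}+\delta_{-z^t}),\qquad
\mu_\epsilon=\gamma+\epsilon^T\delta_{z^T},\qquad
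\nu_\epsilon=\gamma+\epsilon^T\delta_{-z^T},
\]
where $r\ge0$ makes $\mu_\epsilon$ and $\nu_\epsilon$ probabilities. Then $\mu_\epsilon\wedge\nu_\epsilon=\gamma$ and $\TV_w(\mu_\epsilon,\nu_\epsilon)=2\epsilon^T$.

Apply \eqref{eq:loss} to $z=\pm z^t$ at time $t<T$. Here $a=\epsilon^t$. The two masses of $A_t$ differ by $\epsilon^T$, and the larger one is $\epsilon^t+\dots+\epsilon^T$. Hence, for every bicausal $\pi$,
\[
(\gamma-\beta_\pi)(\{z\})\ge\frac{\epsilon^t\,\epsilon^T}{\epsilon^t+\dots+\epsilon^T}\ge(1-\epsilon)\epsilon^T .
\]
Summing over $t$ and both signs in \eqref{eq:cost}, we obtain
\[
\frac{\ATV_w(\mu_\epsilon,\nu_\epsilon)}{\TV_w(\mu_\epsilon,\nu_\epsilon)}\ge1+2(1-\epsilon)\sum_{t=1}^{T-1}\Gamma_t .
\]
Together with \eqref{eq:main}, this shows that the ratio tends to $\Lambda$. The proof of Theorem~\ref{thm:main} is complete.
\end{example}

\begin{example}[Monotonicity under $\nu$ alone is not enough]\label{ex:ae}
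Let $d=1$, $T=2$, and
\[
\mu=\tfrac12(\delta_{(1,0)}+\delta_{(1,1)}),\quad
\nu=\tfrac12(\delta_{(1,0)}+\delta_{(0,0)}),\quad
w_1=\one_{\{1\}},\quad w=\one_{\{(1,0)\}}.
\]
Then $w(x)=w_1(x_1)$ for $\nu$-a.e.\ $x$, so both conditions of Assumption~\ref{ass} hold $\nu$-a.e.\ with $c_2=0$. We have $\TV_w(\mu,\nu)=0$. However, \eqref{eq:loss} gives $\beta_\pi(\{(1,0)\})\le\frac14$ for every bicausal $\pi$, so $\ATV_w(\mu,\nu)\ge\frac12$ by \eqref{eq:cost}.
\end{example}

\section{From the $\W$-distance to the $\TV$- and $\AW$-distances}\label{sec:AW}
To prove Theorem~\ref{thm:AW}, it remains to bound $\TV_w(\mu,\nu)=\|wf-wg\|_1$ by a Wasserstein distance.

\subsection{Smoothing by a kernel}

\begin{lemma}\label{lem:smooth}
Let $\mu,\nu$ have densities $f,g$, let $w\ge0$ be such that $wf,wg\in W^{k,1}(\R^{dT})$, and put $S=\|wf\|_{k,1}+\|wg\|_{k,1}$. For every kernel $K$ of order $k$, every $\pi\in\cpl(\mu,\nu)$ and every $h>0$,
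\[
\TV_w(\mu,\nu)\le h^kC_{k,K}S+\frac{L_K}{h}\,\E_\pi\big[w(X)|X-Y|\big]+\|K\|_1\,\E_\pi|w(X)-w(Y)|.
\]
\end{lemma}

\begin{proof}
Let $K_h=h^{-dT}K(\cdot/h)$. For $u\in C_c^\infty(\R^{dT})$, Taylor's formula and the vanishing moments of $K$ give
\[
(K_h*u-u)(x)=\sum_{|\alpha|=k}\frac{(-h)^k}{\alpha!}\int z^\alpha K(z)\int_0^1k(1-s)^{k-1}D^\alpha u(x-shz)\,ds\,dz .
\]
Hence $\|K_h*u-u\|_1\le h^kC_{k,K}\|u\|_{k,1}$, and by density this extends to $u\in W^{k,1}(\R^{dT})$. It follows that $\|wf-wg\|_1\le h^kC_{k,K}S+\|K_h*(wf-wg)\|_1$. Next, $K_h*(wf-wg)(z)$ equals
\[
\E_\pi\Big[w(X)\big(K_h(z-X)-K_h(z-Y)\big)+\big(w(X)-w(Y)\big)K_h(z-Y)\Big].
\]
Take the $L^1$-norm in $z$, and use $\|K_h(\cdot-x)-K_h(\cdot-y)\|_1\le L_K|x-y|/h$ and $\|K_h\|_1=\|K\|_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:AW}}

\begin{proof}[Proof of the estimates]
Apply Lemma~\ref{lem:smooth} and take the infimum over $\pi$. For $w\equiv1$ this gives
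\[
\TV(\mu,\nu)\le h^kC_{k,K}(\|f\|_{k,1}+\|g\|_{k,1})+h^{-1}L_K\W_1(\mu,\nu).
\]
For $w(x)=1+|x|^p$ we have $|w(x)-w(y)|\le p(|x|^{p-1}+|y|^{p-1})|x-y|$, so H\"older's inequality gives
\[
\TV_p^p(\mu,\nu)\le h^kC_{k,K}S+h^{-1}C_2\W_q(\mu,\nu)+C_1\W_q(\mu,\nu).
\]
Balancing the two terms shows that $\inf_{h>0}(Ah^k+B/h)\le2A^{\frac1{k+1}}B^{\frac k{k+1}}$ for $A,B\ge0$. Both estimates now follow from Corollary~\ref{cor}.
\end{proof}

\begin{example}[The exponent is optimal]\label{ex:order}
Let $p=q=1$ and $T\ge2$. Let $\varphi$ be a smooth even probability density on $\R$ supported in $[-1,1]$, with variance $\sigma^2$. Write $\xi$ and $\eta$ for the first coordinates of $x_1$ and $x_2$. For $0<\epsilon\le1$, let $\mu$ and $\nu_\epsilon$ have the densities
\[
f=\varphi^{\otimes dT},\qquad g_\epsilon=\big(1+\epsilon^k\eta\sin(\xi/\epsilon)\big)f .
\]
By the Leibniz rule, $\|g_\epsilon\|_{k,1}$ is bounded uniformly in $\epsilon$. If $\psi$ is $1$-Lipschitz with $\psi(0)=0$, an integration by parts gives
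\[
\int\psi\,(g_\epsilon-f)\,dx=\epsilon^{k+1}\int\partial_\xi(\psi f)\,\eta\cos(\xi/\epsilon)\,dx\le C\epsilon^{k+1},
\]
with $C$ independent of $\psi$ and $\epsilon$. By the Kantorovich--Rubinstein formula, $\W_1(\mu,\nu_\epsilon)$ is the supremum of the left side over such $\psi$, so it is at most $C\epsilon^{k+1}$.

The variable $\xi$ has density $\varphi$ under both measures. The conditional mean of $\eta$ given $x_1$ is $0$ under $\mu$ and $\sigma^2\epsilon^k\sin(\xi/\epsilon)$ under $\nu_\epsilon$. Under a bicausal coupling these are also the conditional means given $(X_1,Y_1)$. Jensen's inequality and the Riemann--Lebesgue lemma therefore give
\[
\AW_1(\mu,\nu_\epsilon)\ge\sigma^2\epsilon^k\int|\sin(\xi/\epsilon)|\,\varphi(\xi)\,d\xi\ge\big(\tfrac12+o(1)\big)\sigma^2\epsilon^k,
\]
where we used $|\sin|\ge\sin^2$. So $\AW_1(\mu,\nu_\epsilon)/\W_1(\mu,\nu_\epsilon)^\kappa\to\infty$ for every $\kappa>\frac k{k+1}$. This settles part (i). For part (ii), translate both measures by $(2,\dots,2)$. Then $w$ is affine near their supports, and all the constants in (ii) stay bounded as $\epsilon\to0$.
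\end{example}

\begin{remark}\label{rem:lip}
In \cite[Theorem~2.10]{AHP25}, the place of $L_K$ is taken by $\mathrm{Lip}(K)$. This cannot be the ordinary Lipschitz constant. Replacing $K$ by $K_R$ with $R\ge1$ multiplies $C_{k,K}$ by at most $R^k$ and $\mathrm{Lip}(K)$ by $R^{-dT-1}$, so the bound in Theorem~\ref{thm:AW}(i) would tend to zero as $R\to\infty$.

The same dilation affects the constant in the linear bound $\AW_p^p\le C\W_1$ stated there for densities that are polynomials of degree less than $k$ on a compact set $\calK$. That bound holds with $C$ depending on $\calK$, $k$, $p$ and $T$. Indeed, differences of such densities span a finite-dimensional space of functions with integral zero. On this space the norms $\|u\|_1$ and $\sup\{\int\psi u:\mathrm{Lip}(\psi)\le1\}$ are equivalent, so $\TV\le C'\W_1$ and Corollary~\ref{cor}(i) applies.
\end{remark}

\end{document}
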